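\documentclass[reqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sB}{\mathscr{B}}

\title{Thermodynamical formalism for sandwich subshifts\\ via finite blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a $0$-$1$ subshift whose invariant measures are exactly those lying between the two coordinates of a fixed zero entropy process. For potentials depending on one coordinate, Ku\l{}aga-Przymus, Lema\'nczyk and Rams computed the topological pressure of such a subshift and showed that the equilibrium state is unique. We give a short proof of their theorem, using only the variational principle and two elementary properties of the Shannon entropy of finite blocks.

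The same chain of inequalities gives their formula for potentials depending on two coordinates, without the assumption that the bounds are periodic or have periodic approximations.
\end{abstract}

\tableofcontents

\section{Introduction}
The subject of this note is a class of subshifts introduced by Ku\l{}aga-Przymus, Lema\'nczyk and Rams~\cite{KLR}. We begin with the examples that led to it. For $\sB\subseteq\N$, let $\eta\in\{0,1\}^\Z$ be the indicator of the integers with no divisor in $\sB$. Its orbit closure $X_\eta$ under the shift is the \emph{$\sB$-free subshift}. The sequences lying coordinatewise below some element of $X_\eta$ form its \emph{hereditary closure} $\widetilde X_\eta$. The following is known.
\begin{enumerate}
\item There is a zero entropy measure $\nu_\eta$, the \emph{Mirsky measure}, such that the invariant measures on $\widetilde X_\eta$ are the distributions of the coordinatewise products $x\cdot y$, where $(x,y)$ is a stationary pair of $0$-$1$ processes and $x$ has distribution $\nu_\eta$ (see~\cite{KLW,DKKL}).
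\item The unique minimal subset of $X_\eta$ is generated by a Toeplitz sequence $\eta^*\leq\eta$. If $\eta^*$ is regular, then $X_\eta$ satisfies Definition~\ref{def} below, and its base measure is a joining $\nu_{\eta^*}\triangle\nu_\eta$ of two Mirsky measures (see~\cite{DKS}).
\item In both cases the measure of maximal entropy is unique (see~\cite{Pe,KLW,DKKL,DKS}).
\end{enumerate}
Write $\cM(X)$ for the set of shift-invariant Borel probability measures on a subshift $X$. For $w,x,y\in\{0,1\}^\Z$, put $N(w,x,y)=(1-y)w+yx$.

\begin{definition}[\cite{KLR}]\label{def}
Let $\rho$ be an invariant measure on pairs $(w,x)$ of $0$-$1$ sequences, with $w\leq x$ almost surely. A subshift $X\subseteq\{0,1\}^\Z$ is \emph{sandwich measure-theoretically subordinate}, with \emph{base measure} $\rho$, if
\[
\cM(X)=\{N_\ast(\tau):\tau\in\cM((\{0,1\}^\Z)^3),\ (\pi_{1,2})_\ast(\tau)=\rho\},
\]
where $\pi_{1,2}(w,x,y)=(w,x)$.
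\end{definition}

We abbreviate this to \emph{$X$ is a sandwich over $\rho$}. Since $N(\mathbf 0,x,y)=x\cdot y$, the \emph{measure-theoretically subordinate} subshifts of~\cite{KLR}, such as $\widetilde X_\eta$, are the sandwiches over measures of the form $\delta_{\mathbf 0}\otimes\nu$. We have three aims, all concerning sandwiches over zero entropy measures.
\begin{enumerate}[(A)]
\item Give a short proof of the pressure formula and of the uniqueness of the equilibrium state for $\varphi(x)=\varphi(x_0)$.
\item Obtain the pressure formula for $\varphi(x)=\varphi(x_0,x_1)$ from the same argument.
\item Extend uniqueness to H\"older potentials.
\end{enumerate}
No result of~\cite{KLR} is used in the proofs.

\paragraph{(A)} Our main theorem, Theorem~\ref{one}, is Theorem~5.5 of~\cite{KLR}. The original proof follows the scheme of~\cite{MN,Pe,KLW}. It recodes the system as a skew product, induces on the positions where $w<x$, and applies Abramov's formula and the disjointness of zero entropy systems from Bernoulli shifts.

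Two other arguments are closer to ours. The appendix of~\cite{KLR} treats $w=\mathbf 0$ by conditioning on the whole base process and on the symbols seen at all earlier return times. Cellarosi~\cite[Section~4]{Ce} treats $\varphi\equiv0$ for $\sB$-free systems in number fields (these are $\Z^d$-actions, which we do not consider). He uses the Abramov--Rokhlin formula, and martingale convergence to express the relative entropy rate as the entropy of one symbol given its infinite past and the base. Both arguments then recover the distribution of blocks one coordinate at a time, and both check that the candidate measure attains the bound.

We share with them the principle that equality in an entropy bound forces independence. Two observations remove the remaining steps.
\begin{itemize}
\item It is enough to condition a block of length $n$ on the block of $(w,x)$ in the same $n$ positions. The resulting bound has no error term, and its equality case gives the distribution of the whole block at once.
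\item The bound is a part of the sum which defines the topological pressure. It is therefore sharp, and the entropy of the candidate measure never has to be computed.
\end{itemize}
All the random variables whose entropy we take are finite-valued. The complete argument is in Section~\ref{se:one}.

\paragraph{(B)} In~\cite[Section~6]{KLR}, the formula for two coordinates is proved for periodic bounds and then extended by approximation. Theorem~\ref{two} gives it directly for every zero entropy base measure. The factorization into matrix entries is taken from~\cite{KLR}. We deduce the statements on periodic bounds, their limits and $\sB$-free systems, and we sharpen the asymptotic estimate in the Erd\H{o}s case. For $2\in\sB$, with $\sB$ Erd\H{o}s, the formula goes back to Lin and Chen~\cite{LC}.

\paragraph{(C)} In the appendix we show that every H\"older potential has a unique equilibrium state. This goes beyond~\cite{KLR} and is not needed for (A) or (B).

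\section{Definitions and notation}
\paragraph{Blocks and entropy}
Logarithms are to base $2$, and $\sigma$ is the left shift. For a sequence $z$ we write $z^n=z_0\dots z_{n-1}$. A block also denotes the corresponding cylinder set, and $\cL_n(X)$ is the set of $n$-blocks occurring in $X$. The measure $B_p$ is the Bernoulli measure on $\{0,1\}^\Z$ with $B_p(0)=p$.

The Shannon entropy is denoted by $H$. If $z$ has distribution $\mu\in\cM(X)$, then $h(\mu)=\lim_n\frac1nH(z^n)$. We need two textbook facts (see~\cite[Chapter~2]{CT} and~\cite[Lemma~1.1]{Bo}).
\begin{enumerate}[(E1)]
\item For finite-valued random variables,
\[
H(U)\leq H(V)+H(U\mid V),\qquad H(U,U'\mid V,V')\leq H(U\mid V)+H(U'\mid V').
\]
\item (Gibbs' inequality) If $U$ takes values in a finite set $F$ and $S\colon F\to\R$, then
\[
H(U)+\E S(U)\leq\log\sum_{A\in F}2^{S(A)}.
\]
Equality holds if and only if $\mathbb P(U=A)$ is proportional to $2^{S(A)}$ on $F$.
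\end{enumerate}

\paragraph{Topological pressure}
Let $\varphi\colon X\to\R$ be continuous and put $\varphi^{(n)}=\sum_{i=0}^{n-1}\varphi\circ\sigma^i$. For $A\in\cL_n(X)$, let $S(A)=\sup\{\varphi^{(n)}(z):z\in X,\ z^n=A\}$. The \emph{topological pressure} is
\begin{equation}\label{pressure}
\cP_{X,\varphi}=\lim_{n\to\infty}\frac1n\log\sum_{A\in\cL_n(X)}2^{S(A)}.
\end{equation}
The variational principle for subshifts~\cite[Theorems~8.2, 9.10 and~9.13]{Wa} states that
\[
\cP_{X,\varphi}=\max_{\mu\in\cM(X)}\Big(h(\mu)+\int\varphi\,d\mu\Big).
\]
In particular, the maximum is attained. The maximizers are the \emph{equilibrium states}.

\paragraph{Frames}
A \emph{frame} is a pair $u=(v,v')$ of $0$-$1$ blocks of equal length with $v\leq v'$. Position $i$ is \emph{fixed} if $v_i=v'_i$ and \emph{free} otherwise. The set of \emph{fillings} of $u$ is $F(u)=\{A:v\leq A\leq v'\}$. Throughout, $\omega=(w,x)$ is a process with distribution $\rho$, so that $\omega^n$ is a random frame. We write $\rho(a,b)=\mathbb P(w_0=a,\ x_0=b)$.

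A sandwich $X$ over $\rho$ has the following two properties.
\begin{enumerate}[(S1)]
\item Each $\mu\in\cM(X)$ is the distribution of $z$ in some stationary process $(\omega,z)$ with $w\leq z\leq x$. We call this process a \emph{lift} of $\mu$.
\item If $u$ is a frame of length $n$ and $\rho(u)>0$, then $F(u)\subseteq\cL_n(X)$.
\end{enumerate}
For (S1), take $z=N(w,x,y)$. For (S2), note that $N_\ast(\rho\otimes B_{1/2})$ belongs to $\cM(X)$ and gives mass at least $2^{-n}\rho(u)$ to every filling of $u$. By (S2), for $\rho(u)>0$ we may define
\[
Z(u)=\sum_{A\in F(u)}2^{S(A)}.
\]

\section{\texorpdfstring{Topological pressure: $\varphi(x)=\varphi(x_0)$}{Topological pressure: one coordinate}}\label{se:one}
In this section we prove the main theorem.

\begin{theorem}[{\cite[Theorem~5.5]{KLR}}]\label{one}
Let $X\subseteq\{0,1\}^\Z$ be a sandwich measure-theoretically subordinate subshift whose base measure $\rho$ has zero entropy, and let $\varphi(x)=\varphi(x_0)$. Then
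\begin{equation}\label{formula1}
\cP_{X,\varphi}=\rho(0,0)\varphi(0)+\rho(1,1)\varphi(1)+\rho(0,1)\log\big(2^{\varphi(0)}+2^{\varphi(1)}\big).
\end{equation}
The only equilibrium state is $N_\ast(\rho\otimes B_p)$, where $p=2^{\varphi(0)}/(2^{\varphi(0)}+2^{\varphi(1)})$.
\end{theorem}

The proof rests on one chain of inequalities, valid for every continuous potential.

\begin{lemma}\label{chain}
Let $X$ be a sandwich over $\rho$, with $h(\rho)=0$, and let $\varphi\colon X\to\R$ be continuous. If $(\omega,z)$ is a lift of an equilibrium state $\mu$, then for every $n\geq1$
\begin{equation}\label{eq:chain}
n\cP_{X,\varphi}\ \leq\ H(z^n\mid\omega^n)+\E S(z^n)\ \leq\ \E\log Z(\omega^n)\ \leq\ \log\sum_{A\in\cL_n(X)}2^{S(A)}.
\end{equation}
Consequently,
\begin{equation}\label{limit}
\cP_{X,\varphi}=\lim_{n\to\infty}\frac1n\,\E\log Z(\omega^n).
\end{equation}
\end{lemma}

\begin{proof}
Cut $[0,kn)$ into $k$ intervals of length $n$. By (E1) and stationarity,
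\[
H(z^{kn})\leq H(\omega^{kn})+kH(z^n\mid\omega^n).
\]
Divide by $k$ and let $k\to\infty$. Since $h(\rho)=0$, we get $nh(\mu)\leq H(z^n\mid\omega^n)$. Adding $n\int\varphi\,d\mu=\E\varphi^{(n)}(z)\leq\E S(z^n)$ gives the first inequality.

Given $\omega^n=u$, the block $z^n$ lies in $F(u)$. So the second inequality is (E2), averaged over $u$. The third follows from (S2).

An equilibrium state exists and has a lift by (S1). Hence~\eqref{limit} follows from~\eqref{eq:chain} and~\eqref{pressure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Here $S(A)=\sum_i\varphi(A_i)$, so $Z(u)=\prod_iZ(u_i)$. The factor $Z(u_i)$ is $2^{\varphi(a)}$ at a position fixed to $a$, and $2^{\varphi(0)}+2^{\varphi(1)}$ at a free position. Thus, for every $n$, the number $\frac1n\E\log Z(\omega^n)$ equals the right-hand side of~\eqref{formula1}. By~\eqref{limit}, this proves~\eqref{formula1}.

Now let $(\omega,z)$ be a lift of any equilibrium state $\mu$. We have just seen that $\E\log Z(\omega^n)=n\cP_{X,\varphi}$, so the second inequality in~\eqref{eq:chain} is an equality for every $n$. By the equality case of (E2), whenever $\rho(u)>0$,
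\[
\mathbb P(z^n=A\mid\omega^n=u)=\prod_{i=0}^{n-1}\frac{2^{\varphi(A_i)}}{Z(u_i)}\qquad\text{for }A\in F(u).
\]
In words, the free positions are filled independently, with $0$ having probability $p$. This is also the conditional distribution of the $n$-block of $N(w,x,y)$ when $y$ has distribution $B_p$ and is independent of $\omega$. Hence $\mu$ and $N_\ast(\rho\otimes B_p)$ agree on all blocks, and so they are equal.
\end{proof}

\begin{remark}
For $\varphi\equiv0$, the theorem says that $h_{top}(X)=\rho(0,1)$ and that $N_\ast(\rho\otimes B_{1/2})$ is the only measure of maximal entropy. This is Corollary~5.6 of~\cite{KLR}. The choice $\rho=\delta_{\mathbf 0}\otimes\nu$ gives Theorems~5.1 and~5.2 there.
\end{remark}

\begin{remark}
The tools in Lemma~\ref{chain} are classical. Gibbs' inequality is used in this way in the usual proof of the variational principle~\cite{Bo,Wa}. Formula~\eqref{limit} can also be derived from the relativised variational principle of Ledrappier and Walters~\cite{LW}. Lower bounds obtained by summing over the fillings of one frame appear in~\cite{LC} and, for entropy, in~\cite{KLR}.
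\end{remark}

\section{\texorpdfstring{Topological pressure: $\varphi(x)=\varphi(x_0,x_1)$}{Topological pressure: two coordinates}}
\subsection{Sandwiches over zero entropy measures}
Let $M$ be the $2\times2$ matrix with entries $M_{a,b}=2^{\varphi(a,b)}$. By the Perron--Frobenius theorem, its eigenvalues satisfy $\lambda_+>|\lambda_-|$, and
\begin{equation}\label{PF}
(M^k)_{a,b}=C^+_{a,b}\lambda_+^k+C^-_{a,b}\lambda_-^k\quad(k\geq1),\qquad\text{with }C^+_{a,b}>0.
\end{equation}
For $a,b\in\{0,1\}$ and $\ell\geq2$, the \emph{gap} $g^\ell_{a,b}$ is the frame of length $\ell$ whose first and last positions are fixed to $a$ and $b$, and whose other positions are free. Put $m^\ell_{a,b}=\rho(g^\ell_{a,b})$. These cylinders are pairwise disjoint, so $\sum m^\ell_{a,b}\leq1$.

\begin{theorem}\label{two}
Let $X$ be a sandwich over $\rho$, with $h(\rho)=0$, and let $\varphi(x)=\varphi(x_0,x_1)$. Then
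\begin{equation}\label{formula2}
\cP_{X,\varphi}=\log\lambda_++\sum_{a,b,\ell}m^\ell_{a,b}\log C^+_{a,b}
+\sum_{a,b,\ell}m^\ell_{a,b}\log\bigg(1+\frac{C^-_{a,b}}{C^+_{a,b}}\Big(\frac{\lambda_-}{\lambda_+}\Big)^{\ell-1}\bigg).
\end{equation}
\end{theorem}

\begin{proof}
Put $r^\ell_{a,b}=\log\big((M^{\ell-1})_{a,b}/\lambda_+^{\ell-1}\big)$. By~\eqref{PF}, these numbers are bounded, and the claim is that $\cP_{X,\varphi}=\log\lambda_++\sum m^\ell_{a,b}r^\ell_{a,b}$.

Let $u$ be a frame of length $n$ with $\rho(u)>0$. Up to a factor bounded away from $0$ and $\infty$,
\[
Z(u)\quad\text{equals}\quad\sum_{A\in F(u)}\prod_{i=0}^{n-2}M_{A_i,A_{i+1}}.
\]
This sum factorizes at the fixed positions of $u$. Each occurrence of $g^\ell_{a,b}$ in $u$ contributes $(M^{\ell-1})_{a,b}$. There remain two end pieces, or a single piece if no position is fixed. Such a piece with $k$ steps contributes a column sum, a row sum or the sum of all entries of $M^k$, and this is within a bounded factor of $\lambda_+^k$. There are $n-1$ steps in total. Hence, uniformly in $n$ and $u$,
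\[
\log Z(u)=n\log\lambda_++\sum_{a,b,\ell}r^\ell_{a,b}\cdot\#\{\text{occurrences of }g^\ell_{a,b}\text{ in }u\}+O(1).
\]
The expected number of occurrences of $g^\ell_{a,b}$ in $\omega^n$ is $\max(n-\ell+1,0)\,m^\ell_{a,b}$. The claim now follows from~\eqref{limit} and dominated convergence.
\end{proof}

\begin{remark}\label{forms}
If $\rho$ has no atom at $(\mathbf 0,\mathbf 1)$, then by Poincar\'e recurrence the step from $0$ to $1$ almost surely lies in exactly one gap. Thus $\sum(\ell-1)m^\ell_{a,b}=1$, and~\eqref{formula2} becomes
\[
\cP_{X,\varphi}=\sum_{a,b,\ell}m^\ell_{a,b}\log(M^{\ell-1})_{a,b}.
\]
If $\rho=\delta_{\mathbf 0}\otimes\nu$, then only $a=b=0$ contributes to~\eqref{formula2}. In this case $m^\ell_{0,0}=\nu(01^{\ell-2}0)$ and, again by recurrence, $\sum_\ell m^\ell_{0,0}=\nu(0)$.
\end{remark}

\subsection{Periodic bounds and their limits}
Theorem~6.2 and Corollaries~6.3, 6.5 and~6.6 of~\cite{KLR} assert~\eqref{formula2} for subshifts given by explicit bounds. To recover them, we check that these subshifts satisfy the hypotheses of Theorem~\ref{two}. For sequences $v\leq v'$, let $[v,v']=\{\sigma^jz:v\leq z\leq v',\ j\in\Z\}$.

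Let $(w_K,x_K)$, $K\geq1$, be periodic pairs with $w_K\leq w_{K+1}\leq x_{K+1}\leq x_K$. Let $\rho_K$ be the invariant measure on the orbit of $(w_K,x_K)$, and let $(w_\infty,x_\infty)$ be the coordinatewise limit. As in~\cite{KLR}, the sequence is called \emph{good} if the empirical measures of $(w_\infty,x_\infty)$ converge along some sequence $(N_i)$ to a measure $\rho$, and $\rho_K(0,1)\to\rho(0,1)$. A constant sequence is good, so periodic bounds are included.

\begin{proposition}[Cf.~{\cite[Section~4.5]{KLR}}]
If $(w_K,x_K)$ is a good sequence of periodic pairs, then $h(\rho)=0$, and every subshift $X$ with $\overline{[w_\infty,x_\infty]}\subseteq X\subseteq\bigcap_K[w_K,x_K]$ is a sandwich over $\rho$.
\end{proposition}

\begin{proof}
Fix $K$. Along a subsequence of $(N_i)$, the empirical measures of $(w_K,x_K,w_\infty,x_\infty)$ converge to a stationary coupling $(\omega',\omega)$ of $\rho_K$ and $\rho$. A position fixed in $\omega'$ is fixed to the same symbol in $\omega$. Therefore
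\[
\mathbb P(\omega_0\neq\omega'_0)=\rho_K(0,1)-\rho(0,1)\to0\quad\text{as }K\to\infty.
\]
This gives $\rho_K\to\rho$. By (E1), we also have $h(\rho)\leq h(\rho_K)+H(\omega_0\mid\omega'_0)$. The first term is zero and the second tends to zero, so $h(\rho)=0$.

A frame of positive $\rho$-measure occurs in $(w_\infty,x_\infty)$, which gives (S2). For (S1), let $\mu\in\cM(X)$. Consider the triples $(v,v',z)$ with $(v,v')$ in the orbit of $(w_K,x_K)$ and $v\leq z\leq v'$. They form a subshift which projects onto $[w_K,x_K]\supseteq X$. Hence this subshift carries an invariant measure projecting to $\mu$, and the other marginal must be $\rho_K$. Any weak limit point of these measures as $K\to\infty$ is a lift of $\mu$.

Finally, (S1) and (S2) give the two inclusions in Definition~\ref{def}. For the first, note that $N(w,x,z)=z$ when $w\leq z\leq x$. For the second, note that by (S2) each $N_\ast(\tau)$ charges only blocks occurring in $X$.
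\end{proof}

\subsection{\texorpdfstring{$\sB$}{B}-free systems}
By items 1 and 2 of the introduction, Theorems~\ref{one} and~\ref{two} apply to $\widetilde X_\eta$ with $\rho=\delta_{\mathbf 0}\otimes\nu_\eta$. If $\eta^*$ is regular, they also apply to $X_\eta$ with $\rho=\nu_{\eta^*}\triangle\nu_\eta$, which has zero entropy because both its marginals do. Put $b_1=\min\sB$. Since $\eta$ has no run of $b_1$ ones, only $\ell\leq b_1+1$ contributes to~\eqref{formula2}. With Remark~\ref{forms}, this gives Corollaries~6.7 and~6.8 of~\cite{KLR}.

Suppose now that $\sB$ is \emph{Erd\H{o}s}: infinite, pairwise coprime and with $s=\sum_{b\in\sB}1/b<\infty$. Then $X_\eta=\widetilde X_\eta$, and $\nu_\eta$ is obtained by deleting from $\Z$ one uniformly random residue class modulo each $b\in\sB$, independently for different $b$ (see~\cite{ALR}). Let $d=\nu_\eta(1)=\prod_{b\in\sB}(1-1/b)$. In~\cite[Theorem~6.9]{KLR}, the last sum in~\eqref{formula2} is shown to be $o((1-d)^\varepsilon)$ for every $\varepsilon\in(0,2)$.

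\begin{corollary}
Fix $\varphi(x)=\varphi(x_0,x_1)$. For Erd\H{o}s sets $\sB$, the last sum in~\eqref{formula2} for $X=X_\eta$ is $O((1-d)^2)$ as $d\to1$.
\end{corollary}

\begin{proof}
Let $\theta=|\lambda_-|/\lambda_+<1$. The $\ell$-th term is $O\big(\nu_\eta(01^{\ell-2}0)\,\theta^{\ell-1}\big)$, with a constant depending only on $\varphi$. If $\ell\leq b_1$, no single $b$ can delete both $0$ and $\ell-1$, so $\nu_\eta(01^{\ell-2}0)\leq s^2$. For the remaining term $\ell=b_1+1$, we have $\theta^{b_1}=O(b_1^{-2})=O(s^2)$. The sum is thus $O(s^2)$, and $s\leq-\ln d=O(1-d)$.
\end{proof}

\appendix
\section{Uniqueness for H\"older potentials}
A continuous potential has the \emph{Bowen property} if there is a constant $D$ such that $|\varphi^{(n)}(z)-\varphi^{(n)}(\tilde z)|\leq D$ whenever $n\geq1$, $z,\tilde z\in X$ and $z^n=\tilde z^n$. H\"older potentials have this property, in particular those of Theorem~\ref{two}.

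\begin{theorem}
Let $X$ be a sandwich over $\rho$, with $h(\rho)=0$. Then every potential with the Bowen property has a unique equilibrium state.
\end{theorem}

The idea is Landau's domain wall argument (see~\cite{SS}): switching from one equilibrium state to another has bounded cost, while the choice of where to switch carries arbitrarily large entropy. Splicing measures over a common factor to gain entropy is the method of Petersen, Quas and Shin~\cite{PQS}. Yoo~\cite{Yoo} used it for relative equilibrium states.

\begin{proof}
Write $\cP=\cP_{X,\varphi}$. If the concatenation $AA'$ occurs in $X$, then
\begin{equation}\label{glue}
S(AA')\geq S(A)+S(A')-2D.
\end{equation}
Since $F(uu')=\{AA':A\in F(u),\ A'\in F(u')\}$, the sequence $\E\log Z(\omega^n)-2D$ is superadditive. By~\eqref{limit} and Fekete's lemma,
\begin{equation}\label{upper}
\E\log Z(\omega^n)\leq n\cP+2D\quad\text{for all }n\geq1.
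\end{equation}

The equilibrium states form a compact convex set whose extreme points are ergodic~\cite[Theorem~9.13]{Wa}. So if uniqueness fails, there are two distinct ergodic equilibrium states $\mu_1,\mu_2$. Fix a lift of each, and fix $k$ with $\log k>4D$.

For $n\geq1$ and $L=(k+1)n$, we construct a random filling $U$ of $\omega^L$. Choose $J$ uniformly in $\{1,\dots,k\}$, independently of $\omega^L$, and write $\omega^L=uu'$, where $u$ has length $Jn$. Fill $u$ according to the conditional distribution of a block given its frame in the lift of $\mu_1$. Independently, fill $u'$ in the same way using the lift of $\mu_2$.

Apply the first inequality of~\eqref{eq:chain} to each of the two parts, and use~\eqref{glue}. This gives
\[
H(U\mid\omega^L,J)+\E S(U)\geq L\cP-2D.
\]
On the other hand, (E2) and~\eqref{upper} give
\[
H(U\mid\omega^L)+\E S(U)\leq L\cP+2D.
\]
Subtracting, we obtain
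\begin{equation}\label{wall}
\begin{split}
4D&\geq H(U\mid\omega^L)-H(U\mid\omega^L,J)\\
&=H(J\mid\omega^L)-H(J\mid\omega^L,U)\geq\log k-H(J\mid U).
\end{split}
\end{equation}

Choose a block $W$ with $\mu_1(W)\neq\mu_2(W)$, and cut $U$ into $k+1$ pieces of length $n$. Given $J$, each of the first $J$ pieces is distributed according to $\mu_1$, and each of the others according to $\mu_2$. By the ergodic theorem, the frequencies of $W$ in the pieces determine $J$ with probability tending to $1$ as $n\to\infty$. Since $k$ is fixed, Fano's inequality~\cite[Section~2.10]{CT} gives $H(J\mid U)\to0$. Then~\eqref{wall} contradicts the choice of $k$.
\end{proof}

\end{document}
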